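\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\HAM}{\mathsf{Ham}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\sk}{\mathtt{sk}}
\newcommand{\dec}{\mathtt{dec}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
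\newtheorem{construction}[theorem]{Construction}

\title{Near-Optimal Circular $k$-Mismatch Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular $k$-mismatch sketch is a short summary of a length-$n$ string. From the
summaries of two strings, computed separately with shared randomness, a decoder
obtains the Hamming distance between the first string and any requested rotation
of the second, provided that this distance is at most $k$. Golan, Kociumaka,
Kopelowitz, Porat, and Uzna\'nski (APPROX'20) gave exact sketches of size $\Ot(k)$
and $(1\pm\eps)$-approximate sketches of size
$\Ot(\min(\eps^{-2}\sqrt{k},\eps^{-1.5}\sqrt{n}))$.

We show that approximation requires no polynomial dependence on $k$ or $n$:
$O(\eps^{-2}\log n\log k\log\log k)$ bits suffice. For
$k\ge(\eps^{-2}\log n)^{1+\Omega(1)}$, this is within a factor $O(\log\log k)$ of a
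lower bound that holds even without rotations. We also give exact sketches of
$O(k\log n)$ bits, which is optimal. For all $k$ and $\eps$, the sketching
complexity is therefore $\tilde\Theta(\min(k,\eps^{-2}))$. A slightly larger
approximate sketch can be computed in $\Ot(\eps^{-2}n)$ time.
\end{abstract}

\section{Introduction}
The \emph{Hamming distance} $\HAM(S_1,S_2)$ counts the positions at which two
length-$n$ strings differ. In the \emph{$k$-mismatch} setting, only distances up to
a threshold $k$ have to be reported, either exactly or within a factor $1\pm\eps$.

\subparagraph*{Sketching.}
In the sketching model, each string is compressed on its own, using shared
randomness, and the distance has to be inferred from the two compressed forms. For
the Hamming distance, $\Ot(k)$ bits suffice for exact answers~\cite{PL07} and
$\Ot(\eps^{-2})$ bits suffice for approximate ones~\cite{AMS99,KOR00}.\footnote{The
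notations $\Ot$ and $\tilde\Theta$ hide factors polylogarithmic in $n$.}

\subparagraph*{The shift distance.}
Let $\cyc$ rotate a string one step to the left. The \emph{shift distance} is
$\sh(S_1,S_2)=\min_m\HAM(S_1,\cyc^m(S_2))$. It is harder to sketch because neither
encoder knows how the strings will be aligned. Andoni, Indyk, and
Krauthgamer~\cite{AIK08} obtained sketches of size $\Ot(1)$ with approximation ratio
$O(\log^2n)$, and Crouch and McGregor~\cite{CM11} reached ratio $1\pm\eps$ with size
$\Ot(\eps^{-2}\sqrt n)$. Andoni et al.~\cite{AGMP13} gave exact linear sketches whose
size also depends on the number of divisors of $n$. The best bounds known to us are
due to Golan et al.~\cite{GKKPU20}: $\Ot(k)$ for exact answers and
$\Ot(\min(\eps^{-2}\sqrt k,\eps^{-1.5}\sqrt n))$ for approximate answers. For $k=n$
and constant $\eps$, this leaves a gap between $\Ot(\sqrt n)$ bits with rotations and
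$\Ot(1)$ bits without them.

\subparagraph*{Our results.}
We work with the problems formulated in~\cite{GKKPU20}, in which the decoder is
told the shift.

\begin{problem}\label{prob:main}
Design a randomized encoder $\sk$ and a decoder $\dec$, sharing their randomness,
with the following guarantee. Fix $S_1,S_2\in\Sigma^n$ and $m\in\Z$, and put
$h=\HAM(S_1,\cyc^m(S_2))$. With high probability, the answer
$\dec(\sk(S_1),\sk(S_2),m)$ must
\begin{itemize}
\item for an \emph{exact circular $k$-mismatch sketch} ($k$-ECS): equal $h$ if
$h\le k$, and exceed $k$ if $h>k$;
\item for an \emph{approximate circular $k$-mismatch sketch} ($(\eps,k)$-ACS): lie in
$(1\pm\eps)h$ if $h\le k$, and exceed $(1-\eps)k$ if $h>k$.
\end{itemize}
\end{problem}

Throughout, $0<\eps<1$ and $4\le k\le n$; smaller thresholds are covered by $k=4$.
Our upper bounds hold for every alphabet, with worst-case size and with failure
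probability $n^{-c}$ for any prescribed constant $c$.

\begin{theorem}\label{thm:approx}
The set $\Sigma^n$ admits an $(\eps,k)$-ACS sketch of
$O(\eps^{-2}\log n\log k\log\log k)$ bits.
\end{theorem}

\begin{theorem}\label{thm:exact}
The set $\Sigma^n$ admits a $k$-ECS sketch of $O(k\log n)$ bits.
\end{theorem}

For comparison, the exact sketch of~\cite{GKKPU20} keeps a sketch for
$\Theta(\log n)$ mismatches at each of $O(k\log n)$ positions, which amounts to
$O(k\log^3n)$ bits. The following lower bounds use only the shift $m=0$. They are
variants of bounds of Jayram and Woodruff~\cite{JW13}, and we prove them in order to
have the exact parameter ranges.

\begin{theorem}\label{thm:lower}
Consider sketches with failure probability $n^{-\Omega(1)}$.
\begin{enumerate}
\item A $k$-ECS sketch needs $\Omega(k\log n)$ bits if $|\Sigma|>n$. It needs
$\Omega(k\log\frac nk)$ bits if $|\Sigma|=2$ and $k\le n/2$.
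\item If $\eps\le\frac1{25}$ and $k\ge4\eps^{-2}\log n$, then an $(\eps,k)$-ACS sketch
needs $\Omega\big(\eps^{-2}\log n\log\frac{\eps^2k}{\log n}\big)$ bits, even if
$|\Sigma|=2$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:exact} is optimal up to a constant factor, and the best size
of an $(\eps,k)$-ACS sketch is $\tilde\Theta(\min(k,\eps^{-2}))$ for all
parameters.\footnote{If $2500\log n\le k<4\eps^{-2}\log n$, apply
Theorem~\ref{thm:lower} with the weaker accuracy $\sqrt{4\log n/k}$ to get
$\Omega(k)$. In the remaining cases not covered by that theorem,
$\min(k,\eps^{-2})=O(\log n)$.}
For $\eps\le\frac1{25}$ and $k\ge(\eps^{-2}\log n)^{1+\Omega(1)}$,
Theorem~\ref{thm:approx} is within a factor $O(\log\log k)$ of the optimum. We do
not know whether this last factor can be removed.

\subparagraph*{Encoding and decoding efficiency.}
Theorems~\ref{thm:approx} and~\ref{thm:exact} concern size only. Efficient encoding
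was left open in~\cite{GKKPU20}. We achieve it for approximate sketches at the price
of less than one logarithmic factor.

\begin{theorem}\label{thm:fast}
The set $\Sigma^n$ admits an $(\eps,k)$-ACS sketch of $O(\eps^{-2}\log^2n\log k)$
bits that is computed in $\Ot(\eps^{-2}n)$ time. Decoding takes $\Ot(\eps^{-2})$ time
for one shift and $\Ot(n+\eps^{-2})$ time for all shifts together.
\end{theorem}

\subparagraph*{Related work.}
Sampling Fourier coefficients according to their energy was used by Crouch and
McGregor~\cite{CM11} for periodicity. Uzna\'nski~\cite{U26} recently used it for
streaming text-to-pattern Hamming distances, reaching $\eps^{-8/5}m^{2/5+o(1)}$ words
for a pattern of length $m$. There, the transform is applied to the string itself,
and the cost of estimating a distance $K$ is polynomial in $m/K$. We transform a
non-linear random image of the string, which removes this dependence. Our encoder
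holds the whole string, so we do not obtain a streaming algorithm.

We use several known tools: subsampling positions at geometrically decreasing
rates~\cite{KOR00}, threshold sampling for inner products~\cite{DFMSZ24}, naming a
sample by its index in a shared random list~\cite{HJMR10}, and dissociated sets and
large spectra~\cite{TV06}. The separate treatment of nearly periodic strings, with
two overlapping cases, follows~\cite{GKKPU20} and rests here on a theorem of
Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW20}.

\section{Algorithmic Overview and Organization}
The square roots in~\cite{CM11,GKKPU20} arise because the two encoders must pick
positions that line up under an unknown shift. Our encoders pick frequencies
instead. A rotation changes only the phase of a Fourier coefficient, so nothing has
to be lined up.

\subparagraph*{Sketches based on Fourier sampling.}
A few Fourier samples estimate the normalized correlation of two bounded signals
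within a small additive error. Applied to the strings themselves, this would say
nothing about distances much smaller than $n$. We therefore fix a \emph{scale} $K$,
choose about a $1/K$ fraction of the positions, and hash the content of these
positions in every rotation of $S$ to a sign. The result is a signal of length $n$
that rotates together with $S$. The expected correlation of two such signals at
shift $m$ is essentially $e^{-h/K}$, and an additive estimate of this number is a
relative estimate of $h$ when $h=\Theta(K)$. Section~\ref{sec:fourier} carries this
out and already gives size $\Ot(\eps^{-2})$.

\subparagraph*{Compressing the frequencies.}
Nearly all bits of that sketch are spent on naming frequencies, at $\log n$ bits
each. In Section~\ref{sec:compress}, we let the decoder predict them. Shifts that
almost preserve $S$ confine the energy of the signal to a small set of frequencies,
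and a lack of other such shifts makes the energy nearly uniform on this set. The
cost of naming a frequency is then governed by how fast the number of
almost-preserving shifts grows around the scale $K$. These costs telescope over the
scales, to $O(\log\log k)$ bits per sample on average.

\subparagraph*{Organization.}
Section~\ref{sec:compress} handles a class of strings that we call light.
Section~\ref{sec:main} reduces all strings to light ones and proves
Theorems~\ref{thm:approx} and~\ref{thm:exact}. Section~\ref{sec:lower} contains the
lower bounds, and Section~\ref{sec:time} treats running times and the shift distance.

\section{Preliminaries}
Logarithms are binary, and $[n]=\{1,\ldots,n\}$. Positions are indexed by $\Z_n$, so
that $\cyc^t(S)[i]=S[i+t]$. We assume that $\Sigma=[\sigma]$ with $\sigma=n^{O(1)}$;
a larger alphabet is first hashed to polynomial size, which preserves all mismatches
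with high probability. Auxiliary strings may also contain the \emph{blank} symbol $0$.
The set of positions where $S$ and $T$ differ is $\MP(S,T)$. Whenever $S_1,S_2,m$ are
fixed, $h$ denotes $\HAM(S_1,\cyc^m(S_2))$.

\subparagraph*{Fourier transform.}
Let $\omega=e^{2\pi\ii/n}$. A \emph{signal} is a function $f:\Z_n\to[-1,1]$, and
$\hat f(\xi)=\frac1n\sum_tf(t)\omega^{-\xi t}$ for $\xi\in\Z_n$. For real functions
$f,g$ on $\Z_n$, orthogonality of characters gives
\begin{align}
\frac1n\sum_tf(t)g(t+m)&=\sum_\xi\overline{\hat f(\xi)}\,\hat g(\xi)\,\omega^{\xi m},
\label{eq:corr}\\
\sum_\xi|\hat f(\xi)|^4&=\frac1{n^3}\sum_{t_1+t_2=t_3+t_4}f(t_1)f(t_2)f(t_3)f(t_4).
\label{eq:four}
\end{align}
In particular, every signal satisfies $\sum_\xi|\hat f(\xi)|^2\le1$.

\subparagraph*{Rotations and periods.}
For a string $S$, a shift $t\in\Z_n$, and a real $x\ge0$, let
\[d(t)=\HAM(S,\cyc^t(S)),\qquad B(x)=\{t\in\Z_n: d(t)\le x\}.\]
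We write $B_S(x)$ when $S$ is not clear from the context. Rotating $S$ does not
change $d$. Moreover, $d(0)=0$, $d(-t)=d(t)$, and $d(t+t')\le d(t)+d(t')$. A string
is \emph{primitive} if it is not a power of a shorter string. For a positive integer
$x$, an \emph{$x$-base} of $S$ is a length-$n$ string $S'=Q^\alpha$ with an integer
exponent $\alpha\ge128x$ and with $\HAM(S,S')\le3x$.

\begin{fact}[{\cite[Theorem 3.1]{CKW20}}]\label{fct:ckw}
Let $P$ and $T$ be strings of lengths $n$ and $N$, and let $x\le n$ be a positive
integer. If more than $576\frac Nnx$ length-$n$ fragments of $T$ are within Hamming
distance $x$ of $P$, then there is a primitive string $Q$ with $|Q|\le\frac n{128x}$
such that $P$ is at distance less than $2x$ from the length-$n$ prefix of $Q^\infty$.
\end{fact}

\begin{lemma}\label{lem:base}
A string $S$ has at most one $x$-base. If $|B(x)|>1152x$, then $S$ has an $x$-base
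$S'$ with $\HAM(S,S')<2x$.
\end{lemma}
\begin{proof}
Two $x$-bases $Q_1^{\alpha_1}$ and $Q_2^{\alpha_2}$ differ in at most $6x$ positions.
There are at least $64x$ disjoint intervals of length $|Q_1|+|Q_2|$, so the bases
agree on one of them. By the theorem of Fine and Wilf~\cite{FW65}, their common
fragment has period $\gcd(|Q_1|,|Q_2|)$. Both bases then have this period and are
equal.

Now let $|B(x)|>1152x$, which implies $x<n$. Fact~\ref{fct:ckw} with $P=S$ and $T=SS$
gives a primitive $Q$ of length $u\le n/(128x)$ such that the length-$n$ prefix $S'$
of $Q^\infty$ satisfies $\HAM(S,S')<2x$. It remains to show that $u\mid n$.

Take $t\in B(x)$ with $0\le t<n$. Then $\HAM(S',\cyc^t(S'))<5x$. On the first $n-t$
positions, this compares $Q^\infty$ with its shift by $t$. If $u\nmid t$, then by
primitivity every $u$ consecutive such positions contain a mismatch, so $n-t<5xu$.
The last $t$ positions show in the same way that $u\nmid n-t$ implies $t<5xu$. Since
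$n\ge128xu$, the two conclusions cannot hold together. Hence, if $u\nmid n$, then $u$
divides exactly one of $t$ and $n-t$, and that one is smaller than $5xu$. This gives
$|B(x)|\le10x$, a contradiction.
\end{proof}

\begin{fact}[\cite{GKKPU20}]\label{fct:zero}
There is a sketch of $O(\log n)$ bits from which one decides, with high probability,
whether $S_1=\cyc^m(S_2)$.
\end{fact}
This sketch stores a Karp--Rabin fingerprint of the lexicographically least rotation,
the offset of that rotation, and the length of the primitive root.

\section{Sketches Based on Fourier Sampling}\label{sec:fourier}
Let $\K^*$ be the set of powers of two in $[1,2k)$, called \emph{scales}. Its largest
element $K^*$ satisfies $k\le K^*<2k$. From now on, $\K\subseteq\K^*$ is non-empty
and $\frac1{80k}\le\eta\le\frac1{20}$.

\begin{definition}
An \emph{$(\eta,\K)$-profile sketch} for a set of strings has the following property
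for all $S_1,S_2$ in the set and all $m$. With high probability, the decoder either
correctly reports that $h>k$, or returns numbers $E_K$ with $|E_K-e^{-h/K}|\le\eta$
for all $K\in\K$.
\end{definition}

\begin{lemma}\label{lem:decode}
For $\eta=\frac1{20}\max(\eps,\frac1{4k})$, an $(\eta,\K^*)$-profile sketch yields an
$(\eps,k)$-ACS sketch with the same encoder.
\end{lemma}
\begin{proof}
Let $\eps'=20\eta$. If the decoder reports $h>k$, or if all $E_K$ are below $\frac14$,
we answer $\infty$. This is correct because $h\le k$ implies
$E_{K^*}\ge e^{-1}-\frac1{20}>\frac14$.

Otherwise, take the smallest $K$ with $E_K\ge\frac14$, and answer the integer nearest
to $\tilde h=-K\ln E_K$. Both $E_K$ and $e^{-h/K}$ are at least $\frac15$, so
$|\tilde h-h|\le5\eta K$ and $h\le K\ln5<4k$. If $K=1$, then
$|\tilde h-h|\le\frac14$ and the answer is exact. If $K>1$, then
$e^{-2h/K}<\frac14+\frac1{20}<e^{-1}$, so $K<2h$ and $|\tilde h-h|\le\eps'h/2$.
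As $h$ is an integer, rounding at most doubles the error. The error is thus at most
$\eps'h$. If $\eps'\ne\eps$, then $\eps'h=\frac h{4k}<1$ and the answer is exact.
\end{proof}

\subsection{From Strings to Signals}
Fix a prime $q=n^{O(1)}$ larger than $\max(\sigma,800n^2)$.

\begin{construction}\label{con:trial}
A \emph{trial} at scale $K$ makes the following independent shared random choices.
\begin{enumerate}
\item Each position $i$ is \emph{active} with probability $1-e^{-1/K}$. The
coefficient $r_i$ is uniform in $\F_q$ if $i$ is active, and $r_i=0$ otherwise.
\item A function $H:\F_q\to\{-1,1\}$ is chosen uniformly.
\item For each $\xi\in\Z_n$, we draw $U_\xi$ uniformly from $[0,1]$ and
$V_{\xi,1},\ldots,V_{\xi,4}$ uniformly from $[-1,1]$.
\end{enumerate}
For a string $S$, let $v_S(t)=\sum_ir_iS[i+t]\in\F_q$ and $g_S(t)=H(v_S(t))$.
\end{construction}

\begin{lemma}\label{lem:kernel}
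For every $t\in\Z_n$,
\[\E[g_{S_1}(t)g_{S_2}(t+m)]=\Pr[v_{S_1}(t)=v_{S_2}(t+m)]
=e^{-h/K}+\tfrac1q(1-e^{-h/K}).\]
\end{lemma}
\begin{proof}
The first equality follows by averaging over $H$. The strings $\cyc^t(S_1)$ and
$\cyc^{t+m}(S_2)$ differ in $h$ positions. With probability $e^{-h/K}$, none of these
is active, and the two values agree. Otherwise, their difference is uniform in $\F_q$.
\end{proof}

\subsection{Sampling Frequencies}
A function $p:\Z_n\to(0,1]$ is \emph{admissible} for a signal $f$ if
$p(\xi)\ge|\hat f(\xi)|^2$ for all $\xi$ and $\sum_\xi p(\xi)\le5$. We always obtain
$p$ as follows. Each frequency $\xi$ is assigned a set $C(\xi)\ni\xi$ from a family
of at most three subsets of $\Z_n$, and
\begin{equation}\label{eq:rates}
a(\xi)=\min\{a\in\Z_{\ge0}:2^a\ge|C(\xi)|\,|\hat f(\xi)|^2\},\qquad
p(\xi)=\min\big(1,\,2^{a(\xi)}/|C(\xi)|\big).
\end{equation}
This $p$ is admissible because
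$|\hat f(\xi)|^2\le p(\xi)\le2|\hat f(\xi)|^2+1/|C(\xi)|$.

\begin{construction}\label{con:sample}
Given a signal $f$ and an admissible $p$, put $u_\xi=\hat f(\xi)/\sqrt{p(\xi)}$ and
\begin{align*}
z(\xi)&=\sgn(\Re u_\xi-V_{\xi,1})+\ii\sgn(\Im u_\xi-V_{\xi,2}),\\
z'(\xi)&=\sgn(\Re u_\xi-V_{\xi,3})+\ii\sgn(\Im u_\xi-V_{\xi,4}).
\end{align*}
The \emph{sample} of $(f,p)$ consists of the tuples $(\xi,p(\xi),z(\xi),z'(\xi))$ for
all $\xi$ with $U_\xi\le p(\xi)$.
\end{construction}

Since $|u_\xi|\le1$, both $z(\xi)$ and $z'(\xi)$ are two-bit unbiased estimates of
$u_\xi$. We keep two of them because the encoders share their randomness, while the
next lemma needs independent roundings. Apart from this rounding, it is the
threshold sampling estimator of~\cite{DFMSZ24}, applied to~\eqref{eq:corr}.

\begin{lemma}\label{lem:sample}
Fix signals $f_1,f_2$ with admissible $p_1,p_2$. Summing over the frequencies present
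in both samples, let
\[Y(m)=\sum_\xi\frac{\sqrt{p_1(\xi)p_2(\xi)}}{\min(p_1(\xi),p_2(\xi))}
\Re\big(\overline{z_1(\xi)}\,z_2'(\xi)\,\omega^{\xi m}\big).\]
Then $Y(m)$ has mean $\frac1n\sum_tf_1(t)f_2(t+m)$ and variance at most $40$.
\end{lemma}
\begin{proof}
A frequency $\xi$ is in both samples with probability $\min(p_1(\xi),p_2(\xi))$. This
event, $z_1(\xi)$, and $z_2'(\xi)$ are independent. The contribution of $\xi$ thus has
mean $\Re(\overline{\hat f_1(\xi)}\hat f_2(\xi)\omega^{\xi m})$, and~\eqref{eq:corr}
gives the mean of $Y(m)$. As $|z_1(\xi)z'_2(\xi)|\le2$, the contribution has second
moment at most $4\max(p_1(\xi),p_2(\xi))$. Contributions of distinct frequencies are
independent, so the variance is at most $4(5+5)$.
\end{proof}

\subsection{An $(\eps,k)$-ACS Sketch}
\begin{lemma}\label{lem:amplify}
Suppose that each trial assigns to every string $S$ of some set a signal $f_S$ and an
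admissible $p_S$, depending only on $S,K,r,H$, together with a self-delimiting
description from which the decoder can recover the sample. Assume that
\begin{enumerate}
\item $|\E[f_{S_1}(t)f_{S_2}(t+m)]-e^{-h/K}|\le\eta/2$ for all $S_1,S_2,t,m$ and all
$K\in\K$;
\item for every $S$, the expected description lengths, summed over $K\in\K$, total at
most $b\ge1$ bits.
\end{enumerate}
Then the set has an $(\eta,\K)$-profile sketch of $O(\eta^{-2}b\log n)$ bits.
\end{lemma}
\begin{proof}
A \emph{group} consists of $N=\lceil1640\eta^{-2}\rceil$ independent trials at each
scale in $\K$. The encoder runs $\Theta(\log n)$ independent groups. It stores the
descriptions of a group if they take at most $10Nb$ bits in total, and otherwise it
marks the group as discarded. By Markov's inequality, a group is discarded with
probability at most $\frac1{10}$.

Fix $K$. Given $r$ and $H$, the value $Y(m)$ of a trial has mean in $[-1,1]$ and
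variance at most $40$. Hence its unconditional variance is at most $41$, and its
unconditional mean is within $\eta/2$ of $e^{-h/K}$. By Chebyshev's inequality, the
average over a group is within $\eta$ of $e^{-h/K}$ except with probability
$164/(N\eta^2)\le\frac1{10}$. The decoder uses this average if both encoders kept the
group, and $0$ otherwise. Each group is thus accurate with probability at least
$\frac7{10}$. We let $E_K$ be the median over the groups, and we conclude by the
Chernoff bound and a union bound over $K$.
\end{proof}

\begin{proposition}\label{prp:basic}
The set $\Sigma^n$ admits an $(\eps,k)$-ACS sketch of $O(\eps^{-2}\log^2n\log k)$ bits.
\end{proposition}
\begin{proof}
Take $f_S=g_S$, and use~\eqref{eq:rates} with $C(\xi)=\Z_n$. By
Lemma~\ref{lem:kernel}, the bias is at most $1/q\le\eta/2$. A sample has $O(1)$ tuples
in expectation, and each is described by $\xi$, $a(\xi)$, and four signs, that is, by
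$O(\log n)$ bits. Apply Lemma~\ref{lem:amplify} with $\K=\K^*$ and
$b=O(\log n\log k)$, and then Lemma~\ref{lem:decode}.
\end{proof}

\section{Compressing the Frequencies}\label{sec:compress}
For a sufficiently large absolute constant $c_0$, set
\[\lambda=\lceil c_0\log k\rceil,\qquad R=2k\lambda,\qquad\Lambda=1152R^2,\qquad
\ell=\lceil\log\Lambda\rceil=O(\log k).\]
A string $S$ is \emph{light} if $|B(R)|\le1152R$ or if $S$ has at most $3R$ non-blank
symbols. We write $\beta(x)=\min(|B(x)|,\Lambda)$. This function is non-decreasing and
takes values in $[1,2^\ell]$.

\subsection{Signals with a Flat Spectrum}
In a trial at scale $K$, call $t\in\Z_n$ \emph{crowded} if more than $|B(\lambda K)|$
shifts $t'$, including $t$ itself, satisfy $v_S(t')=v_S(t)$. A plain union bound
would show that this is unlikely for $\lambda=\Theta(\log n)$. Periodicity lets us take
$\lambda=\Theta(\log k)$.

\begin{lemma}\label{lem:crowded}
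For every string $S$ and every $K\in\K^*$, each $t$ is crowded with probability at
most $\frac1{400k}$.
\end{lemma}
\begin{proof}
By rotating $S$, it suffices to show that $0$ is unlikely to be crowded. If it is
crowded, then $v_S(t)=v_S(0)$ for some $t\notin B(\lambda K)$. Call $t$
\emph{undetected} if $\MP(S,\cyc^t(S))$ contains no active position; this has
probability $e^{-d(t)/K}$. Given the active positions, any other $t$ satisfies
$v_S(t)=v_S(0)$ with probability $1/q$. These shifts contribute at most
$n/q\le\frac1{800k}$ in total.

The complement of $B(\lambda K)$ is the union of the sets $T_x=B(x)\setminus B(x/2)$
for $x=2^j\lambda K$ and $j\ge1$. We claim that
\begin{equation}\label{eq:shell}
\Pr[\text{some $t\in T_x$ is undetected}]\le1153x^2e^{-x/(4K)}.
\end{equation}
If $|B(x)|\le1152x$, this follows from a union bound. Otherwise,
Lemma~\ref{lem:base} gives an $x$-base $S'=Q^\alpha$ such that $A=\MP(S,S')$ has fewer
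than $2x$ elements. For $t\in T_x$, the distance $\HAM(S',\cyc^t(S'))$ is a multiple
of $\alpha$ and is smaller than $5x$, so $\cyc^t(S')=S'$. If moreover $t\notin A-A$,
then $A$ and $A-t$ are disjoint, and $\MP(S,\cyc^t(S))=A\cup(A-t)$. The existence of
such a $t$ forces $|A|=d(t)/2>x/4$. All these shifts are detected as soon as $A$
contains an active position, which fails with probability at most $e^{-x/(4K)}$. A
union bound over the at most $4x^2$ shifts in $A-A$ completes the proof
of~\eqref{eq:shell}.

Since $K<2k$, the bounds~\eqref{eq:shell} sum to at most
$\sum_{j\ge1}1153(2^{j+1}\lambda k)^2e^{-2^j\lambda/4}$. This is at most
$\frac1{800k}$ if $c_0$ is large enough.
\end{proof}

\begin{construction}\label{con:trim}
Consider a light string $S$ and a trial at scale $K$. If $|B(\lambda K)|\le\Lambda$,
let $f_S(t)=0$ for crowded $t$ and $f_S(t)=g_S(t)$ for all other $t$. If
$|B(\lambda K)|>\Lambda$, let $f_S=g_S$.
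\end{construction}

As $\lambda K\le R$, the second case arises only if $S$ has at most $3R$ non-blank
symbols. For light $S_1,S_2$, Lemmas~\ref{lem:kernel} and~\ref{lem:crowded} give
\begin{equation}\label{eq:bias}
\big|\E[f_{S_1}(t)f_{S_2}(t+m)]-e^{-h/K}\big|\le\tfrac2{400k}+\tfrac1q
\le\tfrac1{160k}\le\tfrac\eta2.
\end{equation}

\begin{lemma}\label{lem:flat}
For a light string $S$ and every $t\in\Z_n$, the signal $f=f_S$ satisfies
\[\E\sum_{\xi\ne0}|\hat f(\xi)|^4\le\frac{3\beta(\lambda K)}n
\qquad\text{and}\qquad
\E\sum_\xi|\hat f(\xi)|^2\big(1-\Re\omega^{\xi t}\big)\le\frac{d(t)}K.\]
\end{lemma}
\begin{proof}
For the first bound, suppose first that $|B(\lambda K)|\le\Lambda$, and fix $r$.
Averaged over $H$, a term of~\eqref{eq:four} is at most $1$. It vanishes unless $t_1$
is not crowded and $v_S(t_1)=v_S(t_j)$ for some $j\in\{2,3,4\}$. Given such a $t_1$
and $j$, there are at most $|B(\lambda K)|$ choices of $t_j$ and then $n$ choices of
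the other two indices. Hence the sum has expectation at most $3n^2|B(\lambda K)|$, as
required.

In the other case, the set $A$ of non-blank positions has at most $3R$ elements, and
we fix $H$ instead. Since $v_S(t)=\sum_{i\in A}r_{i-t}S[i]$ and the coefficients are
independent and identically distributed, all values $f(t)$ have the same mean $\mu$.
The function $f_0=f-\mu$ has the same Fourier coefficients as $f$ at all $\xi\ne0$.
Apply~\eqref{eq:four} to $f_0$. If $t_1-t_j\notin A-A$ for $j=2,3,4$, then $f_0(t_1)$
is independent of the other three factors and has mean $0$. At most $3n^2|A|^2$ terms
remain, each at most $16$. The resulting bound is
$48|A|^2/n\le3\Lambda/n=3\beta(\lambda K)/n$.

By~\eqref{eq:corr}, the sum in the second bound equals
$\frac1n\sum_uf(u)(f(u)-f(u+t))$. A term vanishes if $v_S(u)=v_S(u+t)$. Otherwise, its
average over $H$ is at most $1$. By Lemma~\ref{lem:kernel}, the latter case has
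probability at most $1-e^{-d(t)/K}\le d(t)/K$.
\end{proof}

\subsection{Predicting the Sampled Frequencies}
The encoder tells the decoder a few shifts that almost preserve $S$. The same list
serves all scales and all trials.

\begin{construction}\label{con:header}
Let $X^{(0)}=\{0\}$. While $j<\ell$ and $X^{(j)}\ne\Z_n$, choose
$t_{j+1}\notin X^{(j)}$ with the smallest value of $d$, and put
$X^{(j+1)}=X^{(j)}+\{-t_{j+1},0,t_{j+1}\}$. The \emph{header} of $S$ lists the pairs
$(t_j,d(t_j))$. For a scale $K$, let $j(K)$ be the number of indices $j$ with
$d(t_j)\le K/\ell^2$, and define
\[X_K=X^{(j(K))},\qquad
W_K=\Big\{\xi\in\Z_n:\frac1{|X_K|}\sum_{t\in X_K}\Re\omega^{\xi t}\ge\frac12\Big\}.\]
\end{construction}

The header takes $O(\log k\log n)$ bits and determines every $W_K$.

\begin{lemma}\label{lem:predict}
For a light string $S$, we have $|W_K|\le4n/\beta(K/\ell^2)$ and
$\E\sum_{\xi\notin W_K}|\hat f_S(\xi)|^2\le2/\ell$.
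\end{lemma}
\begin{proof}
The values $d(t_j)$ are non-decreasing, so $X_K$ consists of signed sums of at most
$\ell$ shifts with $d(t_j)\le K/\ell^2$. Thus $d(t)\le K/\ell$ on $X_K$. Average the
second bound of Lemma~\ref{lem:flat} over $t\in X_K$. The factor
$1-\Re\omega^{\xi t}$ is non-negative, and its average exceeds $\frac12$ when
$\xi\notin W_K$. This proves the second claim.

The subset sums of $t_1,\ldots,t_j$ are distinct: a coincidence would place the last
shift on which two subsets differ among the signed sums of earlier shifts. Hence
$|X_K|\ge2^\ell\ge\Lambda$ if $j(K)=\ell$. If $j(K)<\ell$, then either $X_K=\Z_n$ or
the next chosen shift has $d(t_{j(K)+1})>K/\ell^2$, and so
$B(K/\ell^2)\subseteq X_K$. In all cases, $|X_K|\ge\beta(K/\ell^2)$. Finally,
Parseval's identity gives
\[\frac{|W_K|}4\le\sum_\xi\Big|\frac1{|X_K|}\sum_{t\in X_K}\omega^{\xi t}\Big|^2
=\frac n{|X_K|}.\qedhere\]
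\end{proof}

\subsection{A Profile Sketch for Light Strings}
\begin{construction}\label{con:code}
In a trial at scale $K$, let $C(\xi)$ be the first of the sets $\{0\}$, $W_K$, $\Z_n$
that contains $\xi$, and define $p$ for $f=f_S$ by~\eqref{eq:rates}. A sampled
frequency $\xi$ is described by
\begin{enumerate}
\item which of the three sets is $C(\xi)$, and the number $a(\xi)$ in unary;
\item the rank $\nu\ge1$ of $\xi$ in the sorted set
$\{\xi'\in C(\xi):U_{\xi'}\le p(\xi)\}$, in a prefix code of length $O(1+\log\nu)$;
\item the four signs forming $z(\xi)$ and $z'(\xi)$.
\end{enumerate}
A flag bit precedes each tuple, and a final flag ends the list.
\end{construction}

Knowing the header and the shared numbers $U_{\xi'}$, the decoder recovers the sample
exactly. The two encoders may have different headers, since
Lemma~\ref{lem:sample} allows arbitrary admissible $p_1$ and $p_2$.

\begin{lemma}\label{lem:cost}
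The description of a sample at scale $K$ has expected length
$O\big(1+\log\frac{\beta(\lambda K)}{\beta(K/\ell^2)}\big)$.
\end{lemma}
\begin{proof}
Fix $f$. Conditioned on $\xi$ being sampled, its rank has expectation at most
$1+|C(\xi)|p(\xi)\le1+2^{a(\xi)}$. By concavity of the logarithm, its description
takes $O(1+a(\xi))$ bits in expectation. The expected total is therefore
$O(1+\sum_\xi p(\xi)a(\xi))$. If $a(\xi)\ge1$, then $p(\xi)<2|\hat f(\xi)|^2$ and
$a(\xi)<1+\log(|C(\xi)||\hat f(\xi)|^2)$. So it suffices to bound
\[\E\sum_\xi|\hat f(\xi)|^2\log\big(1+|C(\xi)|\,|\hat f(\xi)|^2\big).\]

The frequency $0$ contributes at most $1$. Let $C$ be one of the other two sets, and
let $\rho$ be the expected sum of $|\hat f(\xi)|^2$ over the frequencies assigned to
$C$. Apply Jensen's inequality with the weights $|\hat f(\xi)|^2/\rho$, jointly over
$\xi$ and the randomness of $f$. By the first bound of Lemma~\ref{lem:flat}, these
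frequencies contribute at most
\[\rho\log\Big(1+\frac{3|C|\,\beta(\lambda K)}{n\rho}\Big),\]
which is a non-decreasing function of $\rho$. We now use Lemma~\ref{lem:predict}. For
$C=W_K$, we have $\rho\le1$, and the contribution is at most
$\log(1+12\beta(\lambda K)/\beta(K/\ell^2))$. For $C=\Z_n$, we have $\rho\le2/\ell$,
and the contribution is at most $\frac2\ell\log(1+\frac32\Lambda\ell)=O(1)$.
\end{proof}

\begin{proposition}\label{prp:light}
Light strings have an $(\eta,\K)$-profile sketch of
$O(\eta^{-2}\log n\log k\cdot\min(|\K|,\log\log k))$ bits.
\end{proposition}
\begin{proof}
Put $\delta_j=\log\beta(2^{j+1}/\ell^2)-\log\beta(2^j/\ell^2)$ for $j\ge0$. These
numbers are non-negative and sum to at most $\ell$. Let
$J=\lceil\log(\lambda\ell^2)\rceil=O(\log\log k)$. For $K=2^i$,
\[\log\frac{\beta(\lambda K)}{\beta(K/\ell^2)}\le\delta_i+\cdots+\delta_{i+J-1}.\]
When we sum over $K\in\K$, each $\delta_j$ is counted at most $\min(|\K|,J)$ times.
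By Lemma~\ref{lem:cost}, the second assumption of Lemma~\ref{lem:amplify} thus holds
with $b=O(|\K|+\ell\min(|\K|,J))$, where $|\K|$ and $\ell$ are $O(\log k)$. The first
assumption is~\eqref{eq:bias}. The header is stored once and fits within the bound.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:main}
Suppose that $S\in\Sigma^n$ has an $R$-base $S'$. The \emph{residual} $S^\circ$ is
obtained from $S$ by blanking every position at which $S$ agrees with $S'$. It has at
most $3R$ non-blank symbols, so it is light.

\begin{construction}\label{con:full}
The sketch of $S\in\Sigma^n$ has up to two parts.
\begin{enumerate}
\item If $|B_S(R)|\le1152R$, it contains the sketch of Proposition~\ref{prp:light}
for $S$.
\item If $S$ has an $R$-base $S'$, it contains the sketch of Fact~\ref{fct:zero} for
$S'$ and the sketch of Proposition~\ref{prp:light} for $S^\circ$.
\end{enumerate}
\end{construction}

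\begin{proposition}\label{prp:full}
Construction~\ref{con:full} is an $(\eta,\K)$-profile sketch for $\Sigma^n$ of
$O(\eta^{-2}\log n\log k\cdot\min(|\K|,\log\log k))$ bits.
\end{proposition}
\begin{proof}
If both sketches have the first part, the decoder uses it. Otherwise, by
Lemma~\ref{lem:base}, one of the strings $S_1$ and $\cyc^m(S_2)$ has an $R$-base at
distance less than $2R$. If $h\le k$, then this is also an $R$-base of the other
string, because $k\le R$. By uniqueness of bases, both sketches then have the second
part, and $S_1'=\cyc^m(S_2')$.

The decoder checks these two conditions, using Fact~\ref{fct:zero} for the latter,
and reports $h>k$ if either fails. If they hold, then at each position the same
injective map on symbols turns $S_1$ into $S_1^\circ$ and $\cyc^m(S_2)$ into
$\cyc^m(S_2^\circ)$. Hence $\HAM(S_1^\circ,\cyc^m(S_2^\circ))=h$, and the decoder uses
the sketches of the residuals.
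\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Combine Proposition~\ref{prp:full} for $\K=\K^*$ with Lemma~\ref{lem:decode}.
\end{proof}

For exact answers, we use Reed--Solomon syndromes, as in the non-circular sketch
of~\cite{CKP19}. Syndromes at roots of unity can be rotated by the decoder
(compare~\cite{AGMP13}), but they cannot certify that the distance is small. A single
scale of our sketch supplies this certificate.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Linnik's theorem~\cite{L44}, there is a prime $P\equiv1\pmod{n\sigma}$ with
$P=n^{O(1)}$. Then $P>\sigma$, and $\F_P$ contains an element $\zeta$ of order $n$.
The sketch of $S$ consists of the syndromes $s_j(S)=\sum_iS[i]\zeta^{ij}$ for
$0\le j<8k$ and the $(\frac1{20},\{K^*\})$-profile sketch of
Proposition~\ref{prp:full}. Its size is $O(k\log n+\log n\log k)=O(k\log n)$.

If the profile sketch reports $h>k$ or gives $E_{K^*}<\frac14$, we answer $\infty$.
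As in Lemma~\ref{lem:decode}, this is correct, and otherwise $h<4k$. In the latter
case, the vector $\Delta=S_1-\cyc^m(S_2)\in\F_P^n$ has exactly $h<4k$ non-zero
entries, and the decoder knows $s_j(\Delta)=s_j(S_1)-\zeta^{-jm}s_j(S_2)$. Two vectors
with fewer than $4k$ non-zero entries and the same syndromes are equal, since the
$\zeta^i$ are distinct and Vandermonde matrices are non-singular. The decoder
therefore determines $\Delta$, and with it $h$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
In this section $m=0$, and $n$ is sufficiently large.

\begin{lemma}\label{lem:packing}
Let $\X\subseteq\Sigma^n$, and let each $X\in\X$ have a set of at most $n^3$
\emph{queries} $Y\in\Sigma^n$. Suppose that any two distinct $X,X'\in\X$ have a common
query $Y$ such that no answer is valid in Problem~\ref{prob:main} for both $(X,Y)$
and $(X',Y)$. Then sketches need $\Omega(\log|\X|)$ bits.
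\end{lemma}
\begin{proof}
Valid answers form an interval, so the median of $O(1)$ independent copies fails with
probability at most $n^{-4}$. For each $X$, with probability at least $\frac12$, all
copies respect the size bound and all queries of $X$ are answered validly. Some fixed
choice of the randomness achieves this for half of $\X$. These strings must have
pairwise distinct sketches.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Exact sketches.} If $\sigma>n$, let $\X$ consist of the strings in $[n]^k$,
padded with the symbol $\sigma$. A query consists of the symbol $\sigma$ except for
one symbol from $[n]$ among its first $k$ positions. The distance is $k-1$ if that
symbol matches, and $k$ otherwise. For binary strings, let $\X$ consist of the strings
with a single $1$ in each of $k$ fixed blocks of length $\lfloor n/k\rfloor$ and with
zeros elsewhere. The queries are the strings with a single $1$, and the distance is
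$k-1$ or $k+1$. In both cases, Lemma~\ref{lem:packing} gives the claim.

\emph{Approximate sketches.} We use a majority encoding, as in~\cite{JKS08}, on
several levels of geometrically growing weight. Let $s=\Theta(\eps^{-2})$ be the
largest odd integer below $(24\eps)^{-2}$, and put
\[\gamma=\frac1{8\sqrt s}>3\eps,\qquad D=\lceil512s\ln n\rceil\le\eps^{-2}\log n,
\qquad L=\Big\lfloor\log\frac k{2D}\Big\rfloor\ge1.\]
Draw independent uniform strings $y_{j,a}\in\{0,1\}^D$ for $j\in[s]$ and $a\in[n]$.
For $x\in[n]^s$, let $M(x)$ be the bitwise majority of
$y_{1,x_1},\ldots,y_{s,x_s}$. A bit of $M(x)$ differs from the corresponding bit of
$y_{j,a}$ with probability $\frac12$ if $a\ne x_j$, and with probability
$\frac12-2^{-s}\binom{s-1}{(s-1)/2}\le\frac12-2\gamma$ if $a=x_j$. By Hoeffding's
inequality, $\HAM(M(x),y_{j,a})$ deviates from its mean by more than $\gamma D/2$ with
probability at most $2e^{-\gamma^2D/2}\le2n^{-4}$. We can thus fix the strings
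$y_{j,a}$ so that the set $G$ of vectors $x$ with no such deviation has at least
$n^s/2$ elements. For $x,x'\in G$ with $x_j\ne x'_j$,
\begin{equation}\label{eq:gap}
\HAM(M(x'),y_{j,x_j})-\HAM(M(x),y_{j,x_j})\ge\gamma D.
\end{equation}

Let $\phi$ replace $0$ by $01$ and $1$ by $10$. For each
$(x^0,\ldots,x^{L-1})\in G^L$, we put into $\X$ the concatenation of $L$
\emph{levels}, padded with zeros, where level $i$ consists of $2^i$ copies of
$\phi(M(x^i))$. The levels have total length below $2^{L+1}D\le k$. For every $i,j,a$,
the string $X$ has a query that agrees with $X$ above level $i$, has $2^i$ copies of
$\phi(y_{j,a})$ at level $i$, and is zero elsewhere. Its distance from $X$ is at most
$k$ and equals
\[(2^i-1)D+2^{i+1}\HAM(M(x^i),y_{j,a})\le3\cdot2^iD.\]
For two distinct tuples, consider the highest level $i$ at which they differ.
By~\eqref{eq:gap}, they have a common query whose two distances differ by at least
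$2^{i+1}\gamma D>2\eps\cdot3\cdot2^iD$. No answer is valid for both.
Lemma~\ref{lem:packing} gives the bound $\Omega(Ls\log n)$, as claimed.
\end{proof}

\section{Efficient Encoders and Shift Distance Decoders}\label{sec:time}
We use the word RAM with random access to the shared random string.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We implement the sketch of Proposition~\ref{prp:basic}. In each trial, the values
$v_S(t)$ form one cyclic convolution of polynomially bounded integers, and $\hat g_S$
is one discrete Fourier transform. Both take $\Ot(n)$ time, and there are
$\Ot(\eps^{-2})$ trials.

To decode one shift, we merge the sorted samples of each trial and evaluate $Y(m)$,
in time near-linear in the size of the sketches. For all shifts, note that the average
of $Y(m)$ over a group is the real part of a polynomial in $\omega^m$. Its
coefficients are read off the sketches, and one Fourier transform evaluates it at all
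$m$. There are $O(\log n\log k)$ such polynomials, one for each group and scale.

Precision $O(\log n)$ bits is enough. Indeed, $p(\xi)\ge1/n$ and $\eta\ge1/(80n)$, so
sufficiently small inverse-polynomial errors in the probabilities and the Fourier
coefficients change each estimator's mean by less than $\eta/4$ and its variance by
$O(1)$. The bias $1/q$ is also below $\eta/4$, so Lemma~\ref{lem:amplify} applies with
a larger constant in $N$.
\end{proof}

If the failure probability is at most $n^{-c-1}$ for each shift, then all $n$ shifts
are decoded correctly with probability at least $1-n^{-c}$. Taking the smallest answer
gives the following consequence.

\begin{corollary}
The sketches of Theorems~\ref{thm:approx}, \ref{thm:exact}, and~\ref{thm:fast} give the
same guarantees for $\sh(S_1,S_2)$ as for $h$. In particular, the shift distance of
arbitrary strings can be $(1\pm\eps)$-approximated from sketches of
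$O(\eps^{-2}\log^2n\log\log n)$ bits. With sketches of $O(\eps^{-2}\log^3n)$ bits, this
takes $\Ot(n+\eps^{-2})$ time.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{AMS99} N.~Alon, Y.~Matias, and M.~Szegedy. The space complexity of
approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 58(1), 1999.
\bibitem{AGMP13} A.~Andoni, A.~Goldberger, A.~McGregor, and E.~Porat. Homomorphic
fingerprints under misalignments: sketching edit and shift distances. In \emph{STOC}, 2013.
\bibitem{AIK08} A.~Andoni, P.~Indyk, and R.~Krauthgamer. Earth mover distance over
high-dimensional spaces. In \emph{SODA}, 2008.
\bibitem{CKW20} P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz. Faster approximate
pattern matching: a unified approach. In \emph{FOCS}, 2020. Full version: arXiv:2004.08350.
\bibitem{CKP19} R.~Clifford, T.~Kociumaka, and E.~Porat. The streaming $k$-mismatch
problem. In \emph{SODA}, 2019.
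\bibitem{CM11} M.~S. Crouch and A.~McGregor. Periodicity and cyclic shifts via linear
sketches. In \emph{APPROX/RANDOM}, 2011.
\bibitem{DFMSZ24} M.~Daliri, J.~Freire, C.~Musco, A.~Santos, and H.~Zhang. Sampling
methods for inner product sketching. \emph{Proc. VLDB Endow.}, 17, 2024. arXiv:2309.16157.
\bibitem{FW65} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16, 1965.
\bibitem{GKKPU20} S.~Golan, T.~Kociumaka, T.~Kopelowitz, E.~Porat, and P.~Uzna\'nski.
Improved circular $k$-mismatch sketches. In \emph{APPROX/RANDOM}, 2020. arXiv:2006.13673.
\bibitem{HJMR10} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan. The
communication complexity of correlation. \emph{IEEE Trans. Inf. Theory}, 56(1), 2010.
\bibitem{JKS08} T.~S. Jayram, R.~Kumar, and D.~Sivakumar. The one-way communication
complexity of Hamming distance. \emph{Theory Comput.}, 4, 2008.
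\bibitem{JW13} T.~S. Jayram and D.~P. Woodruff. Optimal bounds for
Johnson--Lindenstrauss transforms and streaming problems with subconstant error.
\emph{ACM Trans. Algorithms}, 9(3), 2013.
\bibitem{KOR00} E.~Kushilevitz, R.~Ostrovsky, and Y.~Rabani. Efficient search for
approximate nearest neighbor in high dimensional spaces. \emph{SIAM J. Comput.}, 30(2), 2000.
\bibitem{L44} Yu.~V. Linnik. On the least prime in an arithmetic progression I.
\emph{Mat. Sbornik}, 15(57), 1944.
\bibitem{PL07} E.~Porat and O.~Lipsky. Improved sketching of Hamming distance with
error correcting. In \emph{CPM}, 2007.
\bibitem{TV06} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University
Press, 2006.
\bibitem{U26} P.~Uzna\'nski. Small-space streaming Hamming approximation.
arXiv:2611.24768, 2026.
\end{thebibliography}
\end{document}
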